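# Two-photon cooling beyond saturation and its sharp temperature threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** A driven qubit can cool an oscillator by absorbing photon pairs. When the thermal bath also exchanges pairs, the steady state has so far been found by eliminating the qubit below saturation. We treat the full master equation, including its number-dependent frequency shifts, and obtain the stationary photon statistics for all parameters from a convergent continued fraction. For weak damping $\kappa$ we prove that the known cooling law survives arbitrarily far above saturation. It collapses discontinuously, however, at the bath occupation $\bar n_c=S^2/[2\kappa\ln^2(\Gamma_0/\kappa)]$, where $\Gamma_0$ is the qubit decay rate and $S$ is an explicit integral. The mean photon number departs from the cooling law at $\bar n_c/4$, and the second-order coherence at $\bar n_c/9$. The threshold is highest when a Kerr term cancels the dispersive shift.

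## 1. Introduction

A damped qubit is among the smallest refrigerators that can be attached to an oscillator. Cooling of an LC circuit by a flux qubit was demonstrated in [1]. Hauss et al. [2] showed that the exchange of photon pairs dominates at the qubit's symmetry point and identified a saturation photon number. Pair cooling was also studied in quadratic optomechanics [3,4] and with thermal driving [5]. Rate equations for saturated pair processes were solved in [6], and thermal states of fixed parity occur in the two-photon micromaser [7].

Macovei and Xie [8] considered the case in which the thermal bath also exchanges pairs. They eliminated the qubit below saturation and replaced the dispersive shift by its mean. This gave an su(1,1) Gibbs state colder than the bath, whose second-order coherence reveals the photon parity.

For linear coupling and linear damping, Rabl [9] found semiclassically that qubit cooling breaks down at high temperature. His is the closest earlier result on the limits of such cooling. Continued fractions are a standard tool beyond adiabatic elimination [10,11]. Their convergence was recently proved, under additional hypotheses, for one-photon lasers with a zero-temperature cavity [12]. We know of no corresponding treatment of the model of [8].

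Here we remove the approximations used in [8] to solve that model. We determine when its cooling law is correct and what replaces it otherwise. The saturation condition turns out to be neither necessary nor sufficient. The true condition is a sharp bound on the bath temperature, which we calculate and optimize.

Section 2 introduces the model and its exact balance relations. Section 3 states and discusses the results, and Section 4 summarizes them. The proofs are in the Appendix.

## 2. The model

Let $\beta^-=a^2/2$, $\beta^+=(\beta^-)^\dagger$ and $\beta_z=(a^\dagger a+1/2)/2$. With $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$, the full master equation of [8] is

$$\dot\rho=-i[H,\rho]+\big(A\mathcal D[\beta^-]+B\mathcal D[\beta^+]+\gamma_\downarrow\mathcal D[\sigma^-]+\gamma_\uparrow\mathcal D[\sigma^+]+\gamma_z\mathcal D[\sigma_z]\big)\rho, \tag{1}$$

$$H=2(\omega_c+\bar\chi\bar n)\beta_z-\bar\chi\beta^+\beta^-+\tfrac12(\Omega_R-2g_0\beta_z)\sigma_z+g_2(\sigma^-\beta^++\sigma^+\beta^-). \tag{2}$$

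Here $A=2\kappa(1+\bar n)$ and $B=2\kappa\bar n$, where $\bar n$ is the bath occupation at $2\omega_c$. We write

$$x=B/A,\qquad \gamma=\gamma_\downarrow+\gamma_\uparrow,\qquad \Gamma_\perp=\gamma/2+2\gamma_z .$$

We assume $\kappa,\bar n,g_2>0$, $\gamma_\downarrow>\gamma_\uparrow>0$ and $\gamma_z\ge0$. For the flux qubit with dressing angle $0<\theta<\pi/4$,

$$\gamma_\downarrow=\Gamma_0\cos^4\theta,\quad\gamma_\uparrow=\Gamma_0\sin^4\theta,\quad\gamma_z=\tfrac14\Gamma_0\sin^22\theta,\quad g_0=2g_2\cot2\theta .$$

Photon parity is conserved, so we fix the Bargmann index: $j=1/4$ for even and $j=3/4$ for odd photon numbers. The state $|m\rangle$ contains $n=2m+2j-1/2$ photons, and

$$\beta^-|m\rangle=\sqrt{\lambda_m}\,|m-1\rangle,\qquad\lambda_m=m(m+2j-1).$$

The Hamiltonian acts within the doublets $\{|{\downarrow},m\rangle,|{\uparrow},m-1\rangle\}$. The level $m=0$ contains only the first of these states. The detuning of doublet $m$ is

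$$\delta_m=\delta_1+s(m-1),\qquad s=2(\bar\chi-g_0).$$

In this notation the result of [8], given there for zero detuning, is the photon distribution

$$p_m^{\rm ad}=(1-\eta^{-1})\eta^{-m},\qquad \eta=\frac{\gamma_\downarrow+\Phi_0/x}{\gamma_\uparrow+\Phi_0},\qquad\Phi_0=\frac{\gamma B(\Gamma_\perp^2+\delta_1^2)}{2g_2^2\Gamma_\perp}. \tag{3}$$

It was derived for $\kappa(1+\bar n)\ll g_2<\Gamma_0$ and photon numbers below $n_0=(\gamma\Gamma_\perp/4g_2^2)^{1/2}$.

Let $\rho_m$ be the block of $\rho$ in doublet $m$. Denote its populations by $G_m$ (qubit down) and $E_m$ (qubit up), with $E_0=0$. Its coherence is $C_m=\langle{\uparrow},m-1|\rho|{\downarrow},m\rangle$. Put

$$P_m=G_m+E_m,\qquad D_m=G_m-E_m .$$

The photon distribution is then $p_m=G_m+E_{m+1}$. In a steady state the blocks obey the closed system

$$\mathcal K\rho_m=\mathcal J_+\rho_{m-1}+\mathcal J_-\rho_{m+1},\qquad\rho_{-1}=0, \tag{4}$$

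where

$$\mathcal J_+\rho=B\beta^+\rho\beta^-+\gamma_\uparrow\sigma^+\rho\sigma^-,\qquad\mathcal J_-\rho=A\beta^-\rho\beta^++\gamma_\downarrow\sigma^-\rho\sigma^+,$$

and $-\mathcal K$ is the rest of the generator (1).

For $m\geq1$, define real numbers $U_m,Y_m$ by

$$C_m=-\tfrac12\sqrt{B\lambda_m}\,\big(U_m+i\sqrt B\,Y_m/g_2\big).$$

Equation (4) then gives the exact relations (Appendix A.1)

$$(\gamma_\uparrow+B\lambda_{m+1})G_m+B\lambda_mE_m=A\lambda_{m+1}G_{m+1}+(\gamma_\downarrow+A\lambda_m)E_{m+1}, \tag{5}$$

$$Y_m=p_{m-1}-p_m/x, \tag{6}$$

$$\frac{B}{g_2^2}(TY)_m+\frac{\delta_m\sqrt B}{g_2}U_m=2D_m,\qquad (TU)_m=\frac{\delta_m\sqrt B}{g_2}Y_m. \tag{7}$$

Equation (5) holds for $m\ge0$ and the others for $m\ge1$. The operator $T$ is

$$(Tu)_m=\Big[\Gamma_\perp+\tfrac A2(\lambda_{m-1}+\lambda_m)+\tfrac B2(\lambda_m+\lambda_{m+1})\Big]u_m-A\lambda_{m+1}u_{m+1}-B\lambda_{m-1}u_{m-1}. \tag{8}$$

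## 3. Results and discussions

We begin with statements that need no small parameter.

**Result 1.** *Equation (4) has exactly one normalized positive solution in each parity sector. Up to normalization, it is the increasing limit, as $M\to\infty$, of the blocks defined by*

$$\rho_0=1,\qquad\rho_{m+1}=\mathcal R_m\rho_m,\qquad\mathcal R_{m-1}=(\mathcal K-\mathcal J_-\mathcal R_m)^{-1}\mathcal J_+,\qquad\mathcal R_M=0. \tag{9}$$

*All the inverses exist. There is a constant $c_\infty>0$ such that, for $m\ge1$,*

$$P_m=c_\infty x^m\exp\!\big[O\big((1+\gamma/B)/m\big)\big], \tag{10}$$

*with a numerical constant in the $O$-term. Moreover, with $\alpha^2=\gamma_\downarrow/A$,*

$$p_0\le\frac{7\,\Xi}{1+\bar n},\qquad\Xi=(1+12\alpha^2)(1+\alpha^2)\frac{\sinh\pi\alpha}{\pi\alpha}. \tag{11}$$

*Equations (10) and (11) hold for every Hamiltonian that commutes with $\beta_z+\sigma_z/2$.*

Thus the far tail always has the temperature of the bath, unlike Eq. (3). The bath exchanges pairs at a rate of order $Bm^2$, whereas the qubit removes at most $\gamma_\downarrow$ pairs per unit time. The bath therefore dominates beyond $m\sim\sqrt{\gamma/B}$.

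At strong coupling the solution has a closed form for any $\kappa$. Let $g_2\to\infty$ with the other parameters fixed. Equations (7) and the bound $|C_m|\le1/2$ give $D_m\to0$ for $m\ge1$. Since $\lambda_m+\lambda_{m+1}=2(m+j)^2+3/8$, Eq. (5) yields

$$p_m=G_m+G_{m+1},\qquad G_m=G_0\,x^m\left|\frac{(j+i\alpha_\uparrow)_m}{(j+i\alpha_\downarrow)_m}\right|^2. \tag{12}$$

Here $(\cdot)_m$ is the Pochhammer symbol, $\alpha_\uparrow^2=3/16+\gamma_\uparrow/2B$ and $\alpha_\downarrow^2=3/16+\gamma_\downarrow/2A$. The normalization converges because the bounds behind Eq. (10) do not involve $g_2$.

We now turn to the good cavity limit. Keep the qubit rates fixed and let $B\to0$ in such a way that

$$x\to x_0,\quad\frac B{g_2^2}\to\epsilon,\quad\frac{\delta_1\sqrt B}{g_2}\to d_0,\quad\frac s{g_2}\to d_1,\quad\sqrt B\ln(1+\bar n)\to\ell. \tag{13}$$

The limits $\epsilon,d_0,d_1$ are finite, and $0\le\ell\le\infty$. We assume that the qubit is colder than the bath, $\gamma_\uparrow/\gamma_\downarrow<x_0\le1$. This covers weak coupling $g_2^2\sim\kappa\bar n$, fixed coupling and $g_2\to\infty$, at fixed or diverging temperature. From now on $\eta$ and $\Phi_0$ denote their limits under (13). In particular,

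$$\Phi_0=\tfrac\gamma2\big(\epsilon\Gamma_\perp+d_0^2/\Gamma_\perp\big).$$

For $z>0$, let $r(z)$ be the largest root in $(0,x_0)$ of the algebraic equation

$$r=\frac{\gamma_\uparrow+\Phi}{\gamma_\downarrow+\Phi/x_0},\qquad\Phi=2z^2+\frac{\gamma-t}2\left[\epsilon(\Gamma_\perp-t)+\frac{(d_0+d_1z)^2}{\Gamma_\perp-t}\right], \tag{14}$$

where $t=z^2(1-r)(1-r/x_0)/r$. We show in the Appendix that this root exists and has $0<t<\gamma/2$. Define

$$\Sigma(z)=\int_0^z\ln\frac{x_0}{r(z')}\,dz',\qquad S=\Sigma(\infty)\in(0,\infty). \tag{15}$$

**Result 2.** *In the limit (13), the following hold in either parity sector.*

*(a) Uniformly in $m\ge0$,*

$$\sqrt B\,\ln\frac{P_m}{x^mP_0}=-\Sigma(m\sqrt B)+o(1). \tag{16}$$

*(b) For every integer $k\ge0$ with $(k+1)\ell<S$,*

$$\sum_m(1+m)^k\,|p_m-p_m^{\rm ad}|\to0. \tag{17}$$

*(c) If $\ell>0$, then for every integer $k\ge1$,*

$$\frac{\ln\langle n^k\rangle}{\ln\bar n}\to\min\big\{k,\ \max\{0,\ k+1-S/\ell\}\big\}. \tag{18}$$

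*(d) If $\ell>S$, then $n/2\bar n$ converges, with all its moments, to a unit exponential variable, as it does without the qubit.*

The distribution therefore consists of a cold core given by Eq. (3) and a hot tail. The relative weight of the tail is $\bar n\,e^{-S/\sqrt B}$, to exponential accuracy. By (b) and (c), the cooling law fails for the $k$-th moment precisely when $\ell$ passes $S/(k+1)$.

Saturation is irrelevant to part (b), which remains true when $g_2\to\infty$ and $n_0\to0$. Conversely, take $g_2^2\propto B$ and $\ell>S/2$. Then the conditions under which Eq. (3) was derived appear to be met: $n_0\to\infty$, and Eq. (3) predicts a bounded photon number. Yet the true mean diverges.

To express the threshold as a bath occupation, fix the coupling and detunings, so that $\epsilon=d_0=0$. Let $\kappa\to0$ with $\bar n=u\,\bar n_c$, where

$$\bar n_c=\frac{S^2}{2\kappa\ln^2(\Gamma_0/\kappa)}. \tag{19}$$

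Then $x_0=1$, $\ell=S\sqrt u$ and $\eta=\gamma_\downarrow/\gamma_\uparrow$. Result 2 gives four regimes:

| $u=\bar n/\bar n_c$ | Limiting distribution | $\langle n\rangle$ | $g^{(2)}(0)$ |
|---|---|---|---|
| $u<1/9$ | Eq. (3) | $2j-\frac12+\frac2{\eta-1}$ | $\frac{3+\eta}2$ (even), $\frac{2(1+3\eta)}{(1+\eta)^2}$ (odd) |
| $1/9<u<1/4$ | Eq. (3) | $2j-\frac12+\frac2{\eta-1}$ | diverges |
| $1/4<u<1$ | Eq. (3) | $\bar n^{\,2-1/\sqrt u+o(1)}$ | diverges |
| $u>1$ | thermal | $\simeq2\bar n$ | $2$ |

The first row establishes the parity test of [8] at any coupling. It includes sub-Poissonian statistics in the odd sector for $\eta>2+\sqrt5$. The other rows are absent from Eq. (3), which predicts cooling up to $\bar n$ of order $1/\kappa$ and a smooth loss of cooling thereafter.

We next optimize the threshold. The right-hand side of the equation for $r$ in (14) increases with $\Phi$, and $\Phi\ge2z^2$. Using

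$$\int_0^\infty\ln\frac{z^2+b^2}{z^2+c^2}\,dz=\pi(b-c)\qquad(b,c>0),$$

we obtain

$$S\le\frac\pi{\sqrt2}\Big(\sqrt{x_0\gamma_\downarrow}-\sqrt{\gamma_\uparrow}\Big). \tag{20}$$

Equality holds if and only if $\epsilon=d_0=d_1=0$. The extremal value agrees with the tail amplitude of Eq. (12).

For the flux qubit at fixed coupling and $x_0=1$, the optimum is $S^2=\frac12\pi^2\Gamma_0\cos^22\theta$. It requires $\bar\chi=g_0$, that is, a Kerr term that cancels the dispersive shift.

Without a Kerr term, $d_1=-4\cot2\theta$, and $S$ does not depend on the coupling at all. For $\sin^22\theta\le2/3$ we have $\Gamma_\perp\le\gamma$, so $\Phi\ge(2+d_1^2/2)z^2$ and

$$S^2\le\frac{\pi^2\Gamma_0\cos^22\theta}{2+8\cot^22\theta}. \tag{21}$$

Equality holds at $\sin^22\theta=2/3$, where $S^2=\pi^2\Gamma_0/18$.

In this range of angles, compensation raises $\bar n_c$ by a factor of at least $1+4\cot^22\theta$. The gain is largest where the cooling is deepest. In the even sector the cooled photon number is $2\sin^4\theta/\cos2\theta$, which vanishes as $\theta\to0$. The uncompensated $S$ vanishes in the same limit, whereas the compensated $S^2$ tends to $\pi^2\Gamma_0/2$.

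Finally, Eq. (11) shows that $p_0\to0$ for every excitation-conserving Hamiltonian once $\ell>\pi\sqrt{\gamma_\downarrow}$. No such Hamiltonian can remove the squared logarithm from Eq. (19). As $\theta\to0$, none can improve on the compensated threshold by more than a factor of two.

These statements concern the steady state of Eq. (1). Result 2 is asymptotic and gives the weight of the tail only to exponential accuracy, so Eq. (9) should be used at finite $\kappa$. We have not analysed relaxation times or one-photon loss. In an application, the rotating wave approximation behind Eq. (2) must also hold at the photon numbers that carry the tail.

## 4. Summary

We obtained the stationary photon statistics of a qubit-cooled oscillator with two-photon thermal damping, without eliminating the qubit. The solution is a convergent continued fraction for all parameters and is hypergeometric at strong coupling. In the good cavity limit, the su(1,1) cooling law holds far beyond saturation, up to a sharp threshold at which the oscillator jumps to the bath temperature. The $k$-th moment fails earlier, at $1/(k+1)^2$ of the threshold occupation, which fixes the range of the parity test. Cancelling the dispersive shift maximizes the threshold and keeps its prefactor finite as the cooled state approaches the vacuum.

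## Appendix

### A.1. The balance relations

Define the current

$$I_m=\operatorname{tr}\mathcal J_+\rho_m-\operatorname{tr}\mathcal J_-\rho_{m+1}.$$

Since $\operatorname{tr}\mathcal K\rho_m=\operatorname{tr}(\mathcal J_++\mathcal J_-)\rho_m$, the trace of Eq. (4) gives $I_m=I_{m-1}$ for $m\ge1$. The equation for $m=0$ is $I_0=0$. Hence $I_m=0$, which is Eq. (5). Only the block structure of $H$ was used.

Put $\psi_m=2ig_2C_m/\sqrt{\lambda_m}=BY_m-ig_2\sqrt B\,U_m$. The off-diagonal element of Eq. (4) is

$$(T\psi)_m+i\delta_m\psi_m=2g_2^2D_m .$$

Its real and imaginary parts are Eqs. (7).

The Hamiltonian transfers population from $|{\downarrow},m\rangle$ to $|{\uparrow},m-1\rangle$ at the rate $\lambda_m\operatorname{Re}\psi_m$. Stationarity of $p_0+\dots+p_{m-1}$ therefore requires

$$B\lambda_mp_{m-1}=A\lambda_mp_m+B\lambda_mY_m,$$

which is Eq. (6).

### A.2. Proof of Result 1

*Bounds.* The ratios $\mu_m=\lambda_m/\lambda_{m+1}$ increase to one. They satisfy $\mu_0=0$, $\mu_1\ge1/6$, $1-\mu_m=O(1/m)$ and $\mu_{m+1}-\mu_m=O(m^{-2})$. Put $\Pi_m=G_m+\mu_mE_m$, so that $\mu_mP_m\le\Pi_m\le P_m$ and $\Pi_0=P_0$. Dividing Eq. (5) by $\lambda_{m+1}$ gives

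$$B\Pi_m+\frac{\gamma_\uparrow G_m}{\lambda_{m+1}}=A(G_{m+1}+\mu_mE_{m+1})+\frac{\gamma_\downarrow E_{m+1}}{\lambda_{m+1}}.$$

The bracket lies between $(\mu_m/\mu_{m+1})\Pi_{m+1}$ and $\Pi_{m+1}$. Also $G_m\le\Pi_m$ and $E_{m+1}\le\Pi_{m+1}/\mu_{m+1}$. Thus, for $m\ge1$,

$$\Big(1+\frac{\gamma_\downarrow}{A\lambda_{m+1}\mu_{m+1}}\Big)^{-1}x\Pi_m\le\Pi_{m+1}\le\frac{\mu_{m+1}}{\mu_m}\Big(1+\frac{\gamma_\uparrow}{B\lambda_{m+1}}\Big)x\Pi_m. \tag{A.1}$$

For $m=0$ the lower bound still holds, and the upper bound is replaced by

$$P_1\le\frac{\gamma_\uparrow+B\lambda_1}{\min(A\lambda_1,\gamma_\downarrow)}P_0 .$$

The upper bounds need only $I_m\ge0$. Summing the logarithms in (A.1) from $m$ to infinity proves Eq. (10).

Next, $\lambda_1\mu_1\ge1/12$ and $\lambda_2\mu_2\ge1$. For $k\ge3$,

$$\lambda_k\mu_k\ge2\lambda_k-\lambda_{k+1}\ge(k-2)^2 .$$

Euler's product for $\sinh$ now gives $\prod_{k\ge1}(1+\alpha^2/\lambda_k\mu_k)\le\Xi$. Hence $\Pi_{m+k}\ge x^k\Pi_m/\Xi$. Summing over $k$ yields $\Pi_m\le\Xi/(1+\bar n)$. Since $p_0\le\Pi_0+6\Pi_1$, Eq. (11) follows.

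*Truncated equations.* Restrict the block dynamics to $m_1\le m\le M$, with $m_1\ge1$ and zero blocks outside. This defines a positive, trace-nonincreasing semigroup in finite dimension.

The semigroup decays. Otherwise the Perron–Frobenius theorem would give a nonzero positive stationary element. Its trace balance would force $\mathcal J_-\rho_{m_1}=0$, and so $\rho_{m_1}=0$. Equation (4) would then force every later block to vanish.

Each truncated system is therefore uniquely solvable, and positive sources give positive solutions.

*Existence.* Let $\rho^{(M)}$ solve Eq. (4) for $1\le m\le M$, with $\rho_0=1$ and $\rho_{M+1}=0$. Gaussian elimination from the top gives Eq. (9). Its pivots are invertible because all the truncated systems are. By positivity, $\rho^{(M)}$ increases with $M$.

Its current is constant for $0\le m\le M$ and equals $\operatorname{tr}\mathcal J_+\rho_M^{(M)}\ge0$. The upper bounds above apply, so $\operatorname{tr}\rho_m^{(M)}\le cx^m$ uniformly in $M$. The limit therefore exists and is normalizable. The currents are $O(M^2x^M)$, so the limit also solves the equation for $m=0$.

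*Uniqueness.* A positive solution with $\rho_0=0$ vanishes by the upper bounds. Any positive solution with $\rho_0=1$ dominates each $\rho^{(M)}$, and hence their limit. The difference is a positive solution with $\rho_0=0$, so it is zero.

### A.3. The ratio of neighbouring populations

Fix $z>0$ and put $m=\lfloor z/\sqrt B\rfloor$. We prove that

$$P_{m+1}/P_m\to r(z). \tag{A.2}$$

In this subsection $x$ stands for $x_0$, and $d=d_0+d_1z$.

By (A.1), the blocks $\rho_{m+k}/P_m$ are bounded for each fixed $k\in\mathbb Z$. So are $Y_{m+k}/P_m$, by Eq. (6), and $U_{m+k}/P_m$, by positivity. Every subsequential limit is a sequence of positive semidefinite matrices $(\rho_k)_{k\in\mathbb Z}$ with $P_0=1$. It has $C_k=-\frac z2(U_k+i\sqrt\epsilon\,Y_k)$ and satisfies

$$\begin{gathered}\gamma_\uparrow G_k+z^2P_k=\gamma_\downarrow E_{k+1}+z^2P_{k+1}/x,\qquad Y_k=p_{k-1}-p_k/x,\\ \epsilon(TY)_k+dU_k=2D_k,\qquad(TU)_k=dY_k.\end{gathered} \tag{A.3}$$

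Now $T=\Gamma_\perp-\Delta$, where

$$(\Delta u)_k=z^2\big[u_{k-1}+u_{k+1}/x-(1+1/x)u_k\big].$$

We also need a matrix form of these equations. In the basis $(\downarrow,\uparrow)$ put $h=\begin{pmatrix}0&z\\z&d\end{pmatrix}$, and define

$$\begin{aligned}(\mathcal L\rho)_k={}&(\Delta\rho)_k+\gamma_\downarrow\sigma^-\rho_{k+1}\sigma^++\gamma_\uparrow\sigma^+\rho_{k-1}\sigma^-\\&-\tfrac12\{\gamma_\downarrow\sigma^+\sigma^-+\gamma_\uparrow\sigma^-\sigma^+,\rho_k\}+\gamma_z(\sigma_z\rho_k\sigma_z-\rho_k).\end{aligned}$$

Under (A.3), this matrix has diagonal entries $z^2Y_k$ and $-z^2Y_k$, and lower off-diagonal entry $-(TC)_k$. Direct substitution gives

$$\begin{cases}(\mathcal L\rho)_k=i\epsilon^{-1/2}[h,\rho_k],&\epsilon>0,\\[2pt] [h,\rho_k]=0\ \text{ and }\ \langle v|(\mathcal L\rho)_k|v\rangle=0\ \text{ for both eigenvectors }v\text{ of }h,&\epsilon=0.\end{cases} \tag{A.4}$$

*Step 1: a nonzero positive semidefinite solution of (A.4) is positive definite at every site.*

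Suppose that $\rho_kv=0$ for a unit vector $v$. If $\epsilon=0$, choose $v$ to be an eigenvector of $h$. In either case $\langle v|(\mathcal L\rho)_k|v\rangle=0$, that is,

$$z^2\langle v|\rho_{k-1}+\rho_{k+1}/x|v\rangle+\gamma_\downarrow E_{k+1}|v_\downarrow|^2+\gamma_\uparrow G_{k-1}|v_\uparrow|^2+\gamma_z\langle v|\sigma_z\rho_k\sigma_z|v\rangle=0 .$$

All terms are nonnegative. By induction, $v$ is annihilated by every block $\rho_l$. Hence $E_l=P_l|v_\downarrow|^2$ and $G_l=P_l|v_\uparrow|^2$. The same identity then gives

$$\gamma_\downarrow P_{l+1}|v_\downarrow|^4+\gamma_\uparrow P_{l-1}|v_\uparrow|^4=0\quad\text{for all }l,$$

so the solution vanishes.

*Step 2: extreme solutions are exponential.*

This is the argument of Choquet and Deny [13], adapted to matrices. The positive semidefinite solutions of (A.3) form a shift-invariant cone. The first equation in (A.3) bounds $P_{k\pm1}$ by a constant times $P_k$. The section $P_0=1$ is therefore compact and convex in the product topology. It is nonempty because it contains the subsequential limits.

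By Step 1 and compactness, $\rho_0\ge c\mathbb 1$ on this section, with $c>0$. Shift invariance gives $\rho_k\ge cP_k\mathbb 1$ throughout the cone. Hence $\rho_{k+1}\le c'\rho_k$ for a constant $c'$.

Both $(\rho_{k+1})$ and $(c'\rho_k-\rho_{k+1})$ thus belong to the cone. At an extreme point of the section they must be proportional to $(\rho_k)$. So $\rho_k=r^k\varrho$, with $r>0$ and $\varrho$ positive definite.

*Step 3: this $r$ solves Eq. (14).*

On such a sequence, $\Delta$ acts as multiplication by $t=z^2(1-r)(1-r/x)/r$. Multiply (A.4) at $k=0$ by $\varrho^{-1}$ and take the trace. In both cases $\operatorname{tr}[\varrho^{-1}(\mathcal L\rho)_0]=0$.

The term $\Delta\rho$ contributes $2t$, the anticommutator contributes $-\gamma$, and the two jump terms are strictly positive. The dephasing term is nonnegative, because $\varrho^{-1}\sigma_z\varrho\sigma_z$ has two positive eigenvalues with product one. Therefore $t<\gamma/2\le\Gamma_\perp$.

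Drop the site index $0$ and write $p=G+rE>0$. The last three equations in (A.3) give

$$Y=\frac{1-r/x}r\,p,\qquad U=\frac{dY}{\Gamma_\perp-t},\qquad D=\frac Y2\Big[\epsilon(\Gamma_\perp-t)+\frac{d^2}{\Gamma_\perp-t}\Big]. \tag{A.5}$$

Insert $G=(p+rD)/(1+r)$ and $E=(p-D)/(1+r)$ into the first equation of (A.3). It becomes

$$p\big[\gamma_\downarrow r-\gamma_\uparrow-2z^2(1-r/x)\big]=r(\gamma-t)D .$$

With (A.5), this reads $\gamma_\downarrow r-\gamma_\uparrow=(1-r/x)\Phi$, which is Eq. (14). Since $\Phi\ge2z^2>0$, we have $\gamma_\uparrow/\gamma_\downarrow<r<x$ and $t>0$.

*Step 4: $r$ is the largest root.*

Suppose that $r'\in(r,x)$ is another root. As $t$ decreases on $(0,x)$, we have $t(r')<\gamma/2$. Reversing Step 3 with $p=1$ gives a Hermitian solution $r'^k\varrho'$ of (A.3), and hence of (A.4). The matrix $\varrho'$ has a positive eigenvalue.

Equation (A.4) also has a constant positive solution $\bar\varrho$. This is a stationary state of a qubit master equation if $\epsilon>0$, and of a two-state Markov chain if $\epsilon=0$. By Step 1 it is positive definite.

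Because $r<r'<1$, the ratio $r'^k/(r^k+1)$ tends to zero as $k\to\pm\infty$. There is thus a largest $\nu>0$ such that

$$r^k\varrho+\bar\varrho-\nu r'^k\varrho'\ge0\quad\text{for all }k,$$

and for this $\nu$ one of the blocks is singular. The sequence is a nonzero solution of (A.4), which contradicts Step 1.

All extreme points therefore have $P_1=r(z)$. By the Krein–Milman theorem, the same holds on the whole section. This proves (A.2).

### A.4. Proof of Result 2

*Part (a).* Consider the step function

$$f_B(z)=\ln\frac{x\Pi_m}{\Pi_{m+1}},\qquad m=\lfloor z/\sqrt B\rfloor .$$

By (A.2), it converges pointwise to $\ln[x_0/r(z)]>0$. For $m\ge1$, (A.1) gives

$$|f_B(z)|\le\ln(1+c\gamma/z^2)+\ln(\mu_{m+1}/\mu_m).$$

The first term is integrable on $(0,\infty)$. The second contributes $O(\sqrt B)$ to the integral, and the step $m=0$ contributes $O(\sqrt B\,|\ln B|)$. Dominated convergence therefore gives convergence in $L^1(0,\infty)$, and $0<S<\infty$. Since $P_m/6\le\Pi_m\le P_m$, integration proves Eq. (16).

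*The cold core.* The bound $r>\gamma_\uparrow/\gamma_\downarrow$ implies $t\to0$ as $z\to0$. Hence $r(z)\to1/\eta<1$. Fix $w$ with $1<w<\eta$. For a small $\zeta>0$, put

$$M=\lfloor\zeta/\sqrt B\rfloor,\qquad\|u\|=\sum_{m\le M}w^m|u_m| .$$

We take $B\to0$ at fixed $\zeta$. The constants in the $O$-terms below do not depend on $\zeta$.

By part (a), $w^MP_{M+i}/P_0$ is exponentially small in $B^{-1/2}$ for $i=0,1,2$. Also $|U_m|\le P_m/\sqrt{B\lambda_m}$. All boundary terms produced by shifting an index are therefore $o(p_0)$.

On $m\le M$ we have $A\lambda_{m+1}=O(\zeta^2)$ and $\delta_m\sqrt B/g_2=d_0+O(\zeta)$. Up to boundary terms, $T-\Gamma_\perp$ thus has norm $O(\zeta^2)$. Equation (6) gives $\|Y\|=O(\|p\|)$. The second equation in (7) then gives $\|U\|=O(\|p\|)+o(p_0)$, provided $\zeta$ is small.

Write $\doteq$ for equality of sequences up to an error of norm $O(\zeta)\|p\|+o(p_0)$. Equation (5) gives $\gamma_\downarrow E_{m+1}\doteq\gamma_\uparrow G_m$. As $p_m=G_m+E_{m+1}$, it follows that

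$$\gamma D_m\doteq\gamma_\downarrow p_m-\gamma_\uparrow p_{m-1}.$$

Equations (6) and (7) give

$$U_m\doteq d_0Y_m/\Gamma_\perp,\qquad\gamma D_m\doteq\Phi_0(p_{m-1}-p_m/x_0).$$

Comparing the two expressions for $D_m$, we find $p_m\doteq p_{m-1}/\eta$ for $1\le m\le M$. Because $w<\eta$, solving this recurrence gives

$$\|p_m-p_0\eta^{-m}\|\le O(\zeta)\|p\|+o(p_0).$$

For small $\zeta$ this implies $\|p\|=O(p_0)$. Consequently,

$$\limsup_{B\to0}\ \sum_{m\le M}w^m\Big|\frac{p_m}{p_0}-\eta^{-m}\Big|=O(\zeta). \tag{A.6}$$

*Parts (b) and (c).* The ratio $p_0/P_0$ is bounded above and below, by Eq. (5). The photon index and the doublet index differ by at most one. It therefore suffices to estimate the tail of $P_m/P_0$.

Fix a large $Z$. By part (a), the levels $M<m\le Z/\sqrt B$ make an exponentially small contribution to every moment. Beyond them, use $\sum_mm^kx^m\le k!(1+\bar n)^{k+1}$ to obtain

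$$\sum_{m>Z/\sqrt B}m^k\frac{P_m}{P_0}\le k!\,(1+\bar n)^{k+1}e^{-[\Sigma(Z)-o(1)]/\sqrt B}. \tag{A.7}$$

If $(k+1)\ell<S$, this tends to zero for $Z$ large enough. Combining it with (A.6), letting $\zeta\to0$ and normalizing proves (b).

Part (a) also gives $P_m/P_0\ge x^me^{-[S+o(1)]/\sqrt B}$ for every $m$. If $\ell>0$, this lower bound together with (A.6) and (A.7) yields

$$\sum_m(1+m)^k\frac{P_m}{P_0}=\bar n^{\max\{0,\;k+1-S/\ell\}+o(1)}. \tag{A.8}$$

Dividing by the case $k=0$ proves (c).

*Part (d).* Let $\ell>S$. By part (a), the levels $m\le B^{-2}$ contribute at most $e^{o(1)/\sqrt B}$ to the left-hand side of (A.8). They are negligible for every $k$.

For $m>B^{-2}$, Eq. (10) gives $P_m=c_\infty x^m[1+O(B)]$ uniformly. Since $\bar n\gg B^{-2}$, the variable $m/\bar n$ has the same limiting law and moments as under the geometric distribution $(1-x)x^m$. This proves (d).
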